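# Sharp Spectral Error Bounds for Nonparametric Estimates of Large Correlation Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the spectral error of the sine transforms of Kendall's tau and Spearman's rho, as estimators of a $d\times d$ latent correlation matrix $\Sigma$ from $n$ observations. In the Gaussian copula model, the expected error of either estimator is at most a numerical multiple of $\sqrt{\|\Sigma\|_S\,d/n}+d/n$, the error of the latent sample covariance matrix. A matching lower bound holds for each individual $\Sigma$ with $\|\Sigma\|_S\le d/2$, and a refined two-sided bound holds outside a shrinking neighborhood of the rank-one matrices. We also prove a large deviation inequality for the sparse spectral norm, with minimax optimal dependence on the sample size, dimension, sparsity and sparse eigenvalue. For Kendall's tau, the first bound and the large deviation inequality hold for every elliptical copula, with no condition on $\Sigma$. Applications are given to adaptive tapering and to sparse principal component analysis.

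*MSC subject classifications:* Primary 62H12, 62G05; secondary 60E15.

*Keywords:* Correlation matrix, effective rank, elliptical copula, Kendall's tau, sparse PCA, Spearman's rho, spectral norm, tapering.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent $N(0,\Sigma)$ vectors in $\mathbb R^d$, where $\Sigma$ is a correlation matrix. In the Gaussian copula model these vectors are hidden, and each coordinate is recorded only after passing through an unknown increasing function. The task is to estimate $\Sigma$ when $d$ may be comparable to $n$ or much larger. We also treat the elliptical copula model, in which the hidden vectors are only assumed to be elliptical.

With access to the $X_i$, one would use the oracle estimator $\widetilde\Sigma=n^{-1}\sum_iX_iX_i^T$. Its error in the spectral norm $\|\cdot\|_S$ is known up to numerical constants. For Gaussian data, Koltchinskii and Lounici (2017) proved that

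$$
\mathbb E\|\widetilde\Sigma-\Sigma\|_S\asymp\sqrt{\|\Sigma\|_S\,d/n}+d/n. \tag{1.1}
$$

The usual substitutes for $\widetilde\Sigma$ are the sine transforms $\widehat\Sigma^\tau$ and $\widehat\Sigma^\rho$ of Kendall's tau and Spearman's rho. Three lines of work have compared their spectral error with that of the oracle.

The closest to ours is Mitra and Zhang (2014). For both estimators in the Gaussian copula model, they showed that

$$
\mathbb E\|\widehat\Sigma-\Sigma\|_S\le C\|\Sigma\|_S\big(\sqrt{d/n}+d/n\big), \tag{1.2}
$$

and they gave a companion large deviation bound for submatrices. The bound (1.2) agrees with (1.1) only when $\|\Sigma\|_S$ is bounded, which excludes factor models with growing eigenvalues.

Han and Liu (2017) and Wegkamp and Zhao (2016) studied $\widehat\Sigma^\tau$ for elliptical copulas and obtained the right-hand side of (1.1) with $d\log d$ in place of $d$. Wegkamp and Zhao observed that, in their bound for the Kendall matrix, the $d$ inside the logarithm can be reduced to a multiple of the effective rank $d/\|\Sigma\|_S$. They left open whether the logarithm, or the factor $\|\Sigma\|_S^{1/2}$, can be removed.

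The third line concerns the sign sub-Gaussian condition, under which Han and Liu obtained fast rates in the sparse spectral norm. Barber and Kolar (2018) proved that the sign vector of a Gaussian vector is sub-Gaussian, with the condition number of $\Sigma$ as variance proxy. Zou and Vershynin (2026) extended this to functions with bounded differences, again in terms of the condition number. Such bounds degenerate as $\Sigma$ becomes singular.

This paper proves the following.

- The oracle rate (1.1) is an upper bound for both estimators in the Gaussian copula model, and for $\widehat\Sigma^\tau$ in every elliptical copula model. In the Gaussian case we find the exact order of the expected error at each $\Sigma$ that is not very close to rank one (Theorem 1).
- Let $\Lambda_s$ be the largest eigenvalue among the $s\times s$ principal submatrices of $\Sigma$. The largest error over $s\times s$ submatrices has leading term at most of order $\sqrt{\Lambda_s\,s\log(ed/s)/n}$ (Theorem 2). This is smaller by a factor $\Lambda_s^{1/2}$ than the leading term of Mitra and Zhang, and it needs no sample size condition.
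- These rates are minimax optimal (Theorem 3). Thus the logarithm in the question of Wegkamp and Zhao can always be removed, and the factor $\|\Sigma\|_S^{1/2}$ cannot be removed by any estimator.

We then return to the two applications considered by Mitra and Zhang. For bandable matrices, we attain the rate of Cai, Zhang and Zhou (2010) without knowing the decay exponent. For sparse principal component analysis (PCA), we improve the dependence on the leading eigenvalue.

Section 2 introduces the models and shows that the sine transform is Lipschitz on correlation matrices. Section 3 treats the expected error, and Section 4 treats large deviations and minimax optimality. Section 5 contains the applications. The lemmas are proved in the Appendix.

## 2. Background & Preliminary Results

### 2.1. Data Model and Notation

We observe $n\ge3$ iid vectors $Y_i$ with coordinates

$$
Y_{ij}=f_j(X_{ij}),\qquad X_i=\Gamma W_i,\qquad \Gamma\Gamma^T=\Sigma. \tag{2.1}
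$$

Here the $f_j$ are unknown and strictly increasing, the $W_i$ are iid spherically symmetric vectors of any dimension, and each $X_{ij}$ has a continuous distribution. The matrix $\Sigma$ is a correlation matrix, meaning that it is nonnegative-definite with unit diagonal. It may be singular. This is the *elliptical copula model*. The *Gaussian copula model* is the case of standard normal $W_i$. Any subset of the coordinates follows a model of the same type.

The letters $C$ and $c$ denote positive numerical constants that may change between occurrences, and $a\asymp b$ means $cb\le a\le Cb$. We write $\|\cdot\|_F$ for the Frobenius norm, $\circ$ for the entrywise product, and $\|Z\|_{L_p}=(\mathbb E|Z|^p)^{1/p}$. Scalar functions act entrywise on vectors and matrices. A vector is $s$-sparse if it has at most $s$ nonzero entries. For an integer $1\le s\le d$, put

$$
\|M\|_{S,s}=\max_{|A|\le s,\ |B|\le s}\|M_{A\times B}\|_S,\qquad
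\Lambda_s=\max_{|A|\le s}\|\Sigma_{A\times A}\|_S,\qquad \Lambda=\Lambda_d=\|\Sigma\|_S .
$$

Equivalently, $\|M\|_{S,s}$ is the maximum of $u^TMv$ over $s$-sparse unit vectors $u,v$. Note that $1\le\Lambda_s\le s$.

### 2.2. Nonparametric Estimation of the Correlation Matrix

Let $\xi_{ii'}=\operatorname{sgn}(Y_i-Y_{i'})=\operatorname{sgn}(X_i-X_{i'})$. With sums over distinct indices, define

$$
\widehat T=\frac{\sum_{i,i'}\xi_{ii'}\xi_{ii'}^T}{n(n-1)},\qquad
\widehat U=\frac{3\sum_{i,i',i''}\xi_{ii'}\xi_{ii''}^T}{n(n-1)(n-2)}. \tag{2.2}
$$

Then $\widehat T$ is the Kendall's tau matrix. The population Kendall and Spearman matrices are $T=\mathbb E\widehat T$ and $R=\mathbb E\widehat U$. The centered ranks of the $i$th observation form the vector $\frac12\sum_{i'\ne i}\xi_{ii'}$. Hence, as in Hoeffding (1948), the Spearman's rho matrix is

$$
\widehat R=\frac3{n^3-n}\sum_i\Big(\sum_{i'\ne i}\xi_{ii'}\Big)\Big(\sum_{i'\ne i}\xi_{ii'}\Big)^T
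=\frac{n-2}{n+1}\widehat U+\frac3{n+1}\widehat T. \tag{2.3}
$$

The matrices $\widehat T$, $\widehat R$ and $T$ are correlation matrices. By (2.3), the symmetric matrix $\widehat U$ has unit diagonal, so $R=3\operatorname{Cov}(\mathbb E[\xi_{12}\mid X_1])$ is a correlation matrix too.

The vector $W_1-W_2$ is spherically symmetric and almost surely nonzero, so its direction is uniform. This gives the known fact that $\xi_{12}$ has the law of $\operatorname{sgn}(Z)$ with $Z\sim N(0,\Sigma)$; see Barber and Kolar (2018). By the classical identities (Kruskal, 1958), $\Sigma=\sin(\pi T/2)$ in the elliptical model, and also $\Sigma=2\sin(\pi R/6)$ in the Gaussian model. The estimators are

$$
\widehat\Sigma^\tau=\sin(\pi\widehat T/2),\qquad \widehat\Sigma^\rho=2\sin(\pi\widehat R/6).
$$

Throughout, $\widehat\Sigma$ means $\widehat\Sigma^\tau$ in the elliptical model, and either estimator in the Gaussian model.

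Wegkamp and Zhao (2016) used the Schur product theorem to control the linear term in the Taylor expansion of the sine, which leaves a quadratic remainder. Since the sample matrices are themselves correlation matrices, the same tool controls the whole series.

**Proposition 1.** *For correlation matrices $P,Q$ and $a>0$,*

$$
\|\sin(aP)-\sin(aQ)-a(P-Q)\|_{S,s}\le a(\cosh a-1)\|P-Q\|_{S,s}.
$$

*Consequently $\|\widehat\Sigma^\tau-\Sigma\|_{S,s}\le4\|\widehat T-T\|_{S,s}$, and in the Gaussian model*

$$
0.9\,\|\widehat R-R\|_{S,s}\le\|\widehat\Sigma^\rho-\Sigma\|_{S,s}\le1.2\,\|\widehat R-R\|_{S,s}.
$$

*Proof.* Write a correlation matrix $H$ as $\sum_lh_lh_l^T$. For $s$-sparse unit vectors $u,v$,

$$
u^T(H\circ M)v=\sum_l(u\circ h_l)^TM(v\circ h_l)\le\|M\|_{S,s}\sum_l\|u\circ h_l\|_2\|v\circ h_l\|_2\le\|M\|_{S,s}.
$$

The last step uses the Cauchy–Schwarz inequality and $H_{jj}=1$. Entrywise products of correlation matrices are correlation matrices, and

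$$
P^{\circ k}-Q^{\circ k}=\sum_{l=0}^{k-1}P^{\circ l}\circ Q^{\circ(k-1-l)}\circ(P-Q).
$$

Thus $\|P^{\circ k}-Q^{\circ k}\|_{S,s}\le k\|P-Q\|_{S,s}$. Multiplying by $a^k/k!$ and summing over odd $k\ge3$ proves the first claim. The others follow from $\cosh(\pi/2)<2.51$ and $\cosh(\pi/6)<1.1403$. ∎

## 3. Expected Spectrum Error Bounds

Mitra and Zhang isolate the linear term of the Hoeffding decomposition and apply Gaussian concentration to it. For our main upper bound we keep the U-statistics (2.2) whole and use two properties of the sign vector $\xi_{12}$.

First, it is sub-Gaussian with variance proxy $\Lambda$, whatever the smallest eigenvalue of $\Sigma$. With a covering argument, this alone gives the rate (1.2). Second, its entries are bounded. This lets us replace a unit vector by a rescaled average of about $d/\Lambda$ random coordinate vectors, at the price of doubling the variance proxy. The dimension that matters is then $d/\Lambda$ rather than $d$.

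A lower bound must allow for the fact that correlations equal to $\pm1$ are estimated without error. We therefore define

$$
\kappa_{jk}=1-\Sigma_{jk}^2,\qquad \nu=\Big(d^{-2}\sum_{j,k}\kappa_{jk}^2\Big)^{1/2}.
$$

By Jensen's inequality and $\|\Sigma\|_F^2\le\Lambda d$,

$$
1-\Lambda/d\le\nu\le1. \tag{3.1}
$$

So $\nu$ is of constant order unless one eigenvalue carries almost the whole trace.

**Theorem 1.** *(i) In the elliptical copula model,*

$$
\mathbb E\|\widehat\Sigma^\tau-\Sigma\|_S+\mathbb E\|\widehat T-T\|_S+\mathbb E\|\widehat R-R\|_S\le C\Big(\sqrt{\|\Sigma\|_S\,d/n}+d/n\Big). \tag{3.2}
$$

*(ii) In the Gaussian copula model, for both $\widehat\Sigma=\widehat\Sigma^\tau$ and $\widehat\Sigma=\widehat\Sigma^\rho$,*

$$
c\Big(\nu\sqrt{\|\Sigma\|_S\,d/n}+d/n\Big)\le\mathbb E\|\widehat\Sigma-\Sigma\|_S\le C\Big(\nu\sqrt{\|\Sigma\|_S\,d/n}+d/n\Big). \tag{3.3}
$$

*The upper bound holds for every $\Sigma$. The lower bound holds whenever $\nu^2\ge1/(2n)$, and in particular whenever $\|\Sigma\|_S\le d\,(1-1/\sqrt{2n})$.*

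Together with (1.1) and (3.1), this compares the estimators with the actual risk of the oracle.

**Corollary 1.** *In the Gaussian copula model, $\mathbb E\|\widehat\Sigma-\Sigma\|_S\le C\,\mathbb E\|\widetilde\Sigma-\Sigma\|_S$ for every $\Sigma$. If $\|\Sigma\|_S\le d/2$, the two risks have the same order, and $\mathbb E\|\widehat\Sigma-\Sigma\|_S\to0$ if and only if $\|\Sigma\|_S\,d/n\to0$.*

**Remark 1.** The earlier sufficient conditions for consistency were $\|\Sigma\|_S^2\,d/n\to0$ (Mitra and Zhang) and $\|\Sigma\|_S\,d\log d/n\to0$ (Han and Liu; Wegkamp and Zhao). When $\|\Sigma\|_S=\sqrt d$ and $n\asymp d^{3/2}\sqrt{\log d}$, both fail, even with the effective rank inside the logarithm. Corollary 1 gives consistency in this case.

**Remark 2.** The lower bound needs some restriction on $\Sigma$, since the error vanishes when $\Sigma$ has rank one. For $\nu^2<1/(2n)$ we prove the upper bound $Cd/n$ but do not determine the exact order. The lower bound also cannot extend to all elliptical copulas. If $d=2$ and $W_i$ is uniform on the unit circle, the line through $W_1$ and $W_2$ has a uniform direction given $W_1$. Kendall's tau is then a degenerate U-statistic, with error $O(1/n)$.

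The proof of Theorem 1 rests on five lemmas. The first two are stated for general $s$ because Section 4 uses them again. Lemma 1 follows directly from the Gaussian Hölder inequality of Chen, Dafnis and Paouris (2015), a form of the Brascamp–Lieb inequality.

**Lemma 1.** *In the elliptical copula model, every $s$-sparse $u\in\mathbb R^d$ satisfies*

$$
\mathbb E\exp(u^T\xi_{12})\le\exp\big(\Lambda_s\|u\|_2^2/2\big). \tag{3.4}
$$

*Moreover,*

$$
\|\widehat R-R\|_{S,s}\le\|\widehat U-R\|_{S,s}+\|\widehat T-T\|_{S,s}+12\Lambda_s/n. \tag{3.5}
$$

Han and Liu show that a variance proxy of order $\|T\|_S$ implies their sign sub-Gaussian condition. Since $\Lambda\le(\pi/2)\|T\|_S$ (Wegkamp and Zhao, 2016), that condition holds on the entire elliptical copula family.

**Lemma 2.** *Let $m\le n$, and let $\xi=g(X_1,\dots,X_m)$ and $\xi'=g'(X_1,\dots,X_m)$ take values in $[-1,1]^d$. Suppose that $1\le L\le s\le d$ and that*

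$$
\max\big(\mathbb Ee^{u^T\xi},\ \mathbb Ee^{u^T\xi'}\big)\le e^{L\|u\|_2^2/2}\quad\text{for all $s$-sparse }u.
$$

*Let $V$ be the average of $gg'^T$ over all ordered $m$-tuples of distinct observations. For $t>0$, put $x=\{8s\log(ed/s)/L+t\}/\lfloor n/m\rfloor$. Then*

$$
\mathbb P\big\{\|V-\mathbb EV\|_{S,s}>16L(\sqrt x+x)\big\}\le e^{-t}.
$$

The proof uses the variational method for random matrices of Catoni and Giulini (2017) and Zhivotovskiy (2024). We replace their Gaussian perturbations by Maurey's random sparsification (Pisier, 1981). Sampling was combined with the variational method in a related way by Langford, Seeger and Megiddo (2001), for averaged classifiers.

The sub-Gaussian covariance bounds of Koltchinskii and Lounici and of Zhivotovskiy do not apply directly. They require the sub-Gaussian norm of each $u^T\xi_{12}$ to be comparable to its standard deviation, and this fails for two nearly identical coordinates.

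The remaining lemmas concern both estimators in the Gaussian copula model.

**Lemma 3.** *For all $j,k$, $\ \|\widehat\Sigma_{jk}-\Sigma_{jk}\|_{L_4}\le C(\kappa_{jk}/\sqrt n+1/n)$.*

**Lemma 4.** *For every $\Sigma$, $\ \mathbb E\|\widehat\Sigma-\Sigma\|_S^2\ge c\,\nu^2\Lambda d/n$.*

**Lemma 5.** *Almost surely, $\|\widehat\Sigma\|_S\ge d/(9n)$.*

*Proof of Theorem 1.* By (3.4), Lemma 2 applies with $s=d$ and $L=\Lambda$ to $V=\widehat T$ and to $V=\widehat U/3$. Integrate the tail bounds, using $d/\Lambda\ge1$. Then (3.5) and Proposition 1 give

$$
\Big\|\,\|\widehat\Sigma-\Sigma\|_S+\|\widehat T-T\|_S+\|\widehat R-R\|_S\Big\|_{L_4}\le C\big(\sqrt{\Lambda d/n}+d/n\big). \tag{3.6}
$$

This proves (i).

For (ii), write $D=\|\widehat\Sigma-\Sigma\|_S$ and $\psi=\nu\sqrt{\Lambda d/n}+d/n$. We claim that $\|D\|_{L_4}\le C\psi$. If $\Lambda\le d/2$, then $\nu\ge1/2$ and (3.6) suffices. If $\Lambda>d/2$, we bound $D$ by the Frobenius norm and use Lemma 3:

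$$
\|D\|_{L_4}^2\le\sum_{j,k}\|\widehat\Sigma_{jk}-\Sigma_{jk}\|_{L_4}^2\le C\big(\nu^2d^2/n+d^2/n^2\big)\le C\psi^2.
$$

The claim, and with it the upper bound, follows.

Now assume $\nu^2\ge1/(2n)$. There are three cases.

- If $d/n\ge18\Lambda$, Lemma 5 gives $D\ge d/(9n)-\Lambda\ge d/(18n)$.
- If $d/n<18\Lambda$ and $\Lambda\le d/2$, then $d/n\le\sqrt{18\Lambda d/n}\le9\nu\sqrt{\Lambda d/n}$.
- If $\Lambda>d/2$, the assumption on $\nu$ gives $d/n\le2\nu\sqrt{\Lambda d/n}$.

In each case, combining with Lemma 4 yields $\mathbb ED^2\ge c\psi^2$. By Hölder's inequality, $\mathbb ED^2\le(\mathbb ED)^{2/3}(\mathbb ED^4)^{1/3}$. Hence $\mathbb ED\ge c\psi$. ∎

## 4. Large Deviation Inequalities

When $d$ is too large for consistency of the whole matrix, one works with submatrices. The next theorem controls all $s\times s$ blocks at once, including those off the diagonal. Taking $s=d$ gives a tail bound for the full spectral norm.

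**Theorem 2.** *Consider the elliptical copula model. For $1\le s\le d$ and $t>0$, with probability at least $1-e^{-t}$,*

$$
\begin{aligned}
&\|\widehat\Sigma^\tau-\Sigma\|_{S,s}+\|\widehat T-T\|_{S,s}+\|\widehat R-R\|_{S,s}\\
&\qquad\le C\left\{\sqrt{\frac{\Lambda_s\,s\log(ed/s)}n}+\frac{s\log(ed/s)}n+\Lambda_s\Big(\sqrt{\frac tn}+\frac tn\Big)\right\}.
\end{aligned} \tag{4.1}
$$

*In the Gaussian copula model, the same holds with $\widehat\Sigma^\rho$ in place of $\widehat\Sigma^\tau$.*

Apply the theorem to the coordinates in a set $A$, with $d=s=|A|$. A union bound then gives the following.

**Corollary 2.** *Let $\mathscr A$ be a collection of $m$ nonempty subsets of $\{1,\dots,d\}$, and let $r_A=|A|/\|\Sigma_{A\times A}\|_S$. With probability at least $1-e^{-t}$, every $A\in\mathscr A$ satisfies*

$$
\|(\widehat\Sigma-\Sigma)_{A\times A}\|_S\le C\|\Sigma_{A\times A}\|_S\left(\sqrt{\frac{r_A+t+\log m}n}+\frac{r_A+t+\log m}n\right). \tag{4.2}
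$$

*The same bound holds for $\widehat T-T$ and $\widehat R-R$.*

**Remark 3.** Theorem 2 of Mitra and Zhang is (4.2) for Gaussian copulas, with $s=\max_A|A|$ in place of $r_A$ and with two additional terms. One is $Cs(t+\log d)/n$, and the other can be of order $\|\Sigma_{A\times A}\|_S^{3/2}\sqrt{(t+\log m)/n}$ at most. Corollary 2 removes both.

For the collection of all sets of size $s$, (4.1) is stronger than this union bound, whose leading term is $\Lambda_s\sqrt{s\log(ed/s)/n}$. The other standard estimate, $s\sqrt{\log d/n}$, comes from entrywise concentration. When $\Lambda_s\asymp\sqrt s$, the leading term of (4.1) improves on both by a factor of at least $cs^{1/4}$.

No further improvement is possible in general, even when the latent data are observed.

**Theorem 3.** *Let $2\le L\le s\le d$. For every estimator $\check\Sigma$ based on $n$ iid $N(0,\Sigma)$ vectors,*

$$
\sup_{\|\Sigma\|_S\le L}\mathbb E\max_{|A|\le s}\|(\check\Sigma-\Sigma)_{A\times A}\|_S\ge c\min\left\{L,\ \sqrt{L\,s\log(ed/s)/n}\right\},
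$$

*where the supremum is over correlation matrices.*

Thus $\widehat\Sigma$ is rate optimal on the classes $\{\|\Sigma\|_S\le L\}$ and $\{\Lambda_s\le L\}$ whenever $s\log(ed/s)\le nL$. Outside this range, the zero matrix is already rate optimal.

*Proof of Theorem 2.* By (3.4) and $1\le\Lambda_s\le s$, Lemma 2 applies with $L=\Lambda_s$. Use it with $t+\log2$ in place of $t$, once with $(\xi,\xi')=(\xi_{12},\xi_{12})$ and once with $(\xi,\xi')=(\xi_{12},\xi_{13})$. Since $\lfloor n/3\rfloor\ge n/5$ and $\Lambda_s\le s\log(ed/s)$, both $\|\widehat T-T\|_{S,s}$ and $\|\widehat U-R\|_{S,s}$ are bounded by the right-hand side of (4.1) with probability at least $1-e^{-t}$. The term $12\Lambda_s/n$ in (3.5) obeys the same bound. Proposition 1 completes the proof. ∎

*Proof of Theorem 3.* We embed a smaller problem by repeating coordinates. Put $k=\lfloor L/2\rfloor$, $q=\lfloor s/k\rfloor-1$ and $p=\lfloor d/k\rfloor-1$. Then $k\ge L/4$, $1\le q\le p$, $q\ge s/(3k)$ and $p/q\ge d/(3s)$.

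Consider the vectors in $\mathbb R^p$ with exactly $q$ nonzero entries, each equal to $\pm q^{-1/2}$. Fix one such $w$ and draw $w'$ uniformly. Hoeffding's inequality, given the support of $w'$, shows that $\mathbb P(w^Tw'>1/2)\le e^{-q/8}$. This event also forces the supports to share more than $q/2$ points, which has probability at most $2^q(q/p)^{q/2}$. A maximal family $w_1,\dots,w_M$ with pairwise inner products at most $1/2$ therefore has $M\ge\max\{e^{q/8},(p/(4q))^{q/2}\}$. In particular,

$$
M\ge2,\qquad\log M\ge cq\log(ep/q)\ge c(s/k)\log(ed/s).
$$

Add $w_0=0$. Let $J_k$ be the $k\times k$ matrix of ones, let $\gamma^2=\min\{1/4,(\log M)/(16n)\}$, and set

$$
\Omega_l=\begin{pmatrix}1&\gamma w_l^T\\ \gamma w_l&I_p\end{pmatrix},\qquad
\Sigma^{(l)}=\operatorname{diag}\big(\Omega_l\otimes J_k,\ I_{d-k(p+1)}\big).
$$

These are correlation matrices with norm at most $3k/2\le L$.

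For $l\ne l'$, the vector $w_l-w_{l'}$ is $2q$-sparse and has norm at least 1. Its $q$ largest entries therefore have norm at least $1/\sqrt2$. Hence $\Sigma^{(l)}-\Sigma^{(l')}$ has a principal submatrix of size $k(q+1)\le s$ and norm at least $k\gamma/\sqrt2$. The laws $P_l$ of the samples satisfy

$$
\mathrm{KL}(P_l\,\|\,P_0)=-\tfrac n2\log(1-\gamma^2)\le n\gamma^2\le(\log M)/16.
$$

Theorem 2.5 of Tsybakov (2009) implies the following. If $M\ge2$, this divergence bound holds, and the $M+1$ parameters are $2\delta$-separated, then every estimator has error at least $\delta$ with probability at least $1/4$ under some $P_l$. The risk is thus at least $ck\gamma$, which is the stated bound. ∎

## 5. Discussion

Both applications below hold for $\widehat\Sigma^\tau$ in the elliptical model and for either estimator in the Gaussian model.

### 5.1. Tapering Estimate of Bandable Correlation Matrices

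For $\alpha>0$, let $\mathscr F_\alpha(M_0,M_1)$ be the set of correlation matrices with $\|\Sigma\|_S\le M_1$ and $\max_j\sum_{i:|i-j|>h}|\Sigma_{ij}|\le M_0h^{-\alpha}$ for all $h\ge1$. For $h=1,\dots,d$, the taper of Cai, Zhang and Zhou (2010) gives the estimator

$$
\widehat\Sigma_{(h)}=K_h\circ\widehat\Sigma,\qquad (K_h)_{ij}=\frac{(2h-|i-j|)_+-(h-|i-j|)_+}h.
$$

Mitra and Zhang obtained the optimal rate for Gaussian copulas when $\alpha$ is known and $\log d=O(n^{\alpha/(2\alpha+1)})$. They asked whether rank correlations can attain it without knowledge of $\alpha$, as the block thresholding estimator of Cai and Yuan (2012) does from the latent data.

We choose $h$ by the method of Goldenshluger and Lepski (2011). Let $x_h=(h+M_1\log d)/n$ and $\epsilon_h=C_1(\sqrt{M_1x_h}+x_h)$, where $C_1$ is a sufficiently large numerical constant. Let $\hat h$ minimize

$$
J(h)=\max_{h\le l\le d}\big(\|\widehat\Sigma_{(l)}-\widehat\Sigma_{(h)}\|_S-2\epsilon_l\big)_++2\epsilon_h.
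$$

This rule requires $M_1$, but neither $\alpha$ nor $M_0$.

**Theorem 4.** *If $\log d\le n$, then for every $\alpha>0$,*

$$
\sup_{\Sigma\in\mathscr F_\alpha(M_0,M_1)}\mathbb E\|\widehat\Sigma_{(\hat h)}-\Sigma\|_S^2\le C_{M_0,M_1}\min\Big(n^{-2\alpha/(2\alpha+1)}+\frac{\log d}n,\ \frac dn\Big).
$$

*Proof.* Let $\Delta=\widehat\Sigma-\Sigma$. The number $(h-|i-j|)_+$ counts the intervals of $h$ consecutive integers that contain both $i$ and $j$. These intervals split into $h$ families of disjoint intervals. Therefore, as in Cai, Zhang and Zhou, $\|K_h\circ\Delta\|_S\le3\max_I\|\Delta_{I\times I}\|_S$, where $I$ ranges over intervals with $|I|\le2h$.

Apply Corollary 2 to all subintervals of $\{1,\dots,d\}$, of which there are at most $d^2$. It shows that $\zeta=\max_h(\|K_h\circ\Delta\|_S-\epsilon_h)_+$ is at most $CM_1(\sqrt{t/n}+t/n)$ with probability at least $1-e^{-t}$. Thus $\mathbb E\zeta^2\le CM_1^2/n$.

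Put $\beta_h=M_0h^{-\alpha}$ for $h<d$ and $\beta_d=0$. Bounding the bias by its largest absolute row sum gives

$$
\|\widehat\Sigma_{(h)}-\Sigma\|_S\le\beta_h+\epsilon_h+\zeta.
$$

Since $\beta_h$ decreases and $\epsilon_h$ increases, $J(h)\le2(\beta_h+\epsilon_h+\zeta)$. The definition of $J$ also gives $\|\widehat\Sigma_{(\hat h)}-\widehat\Sigma_{(h)}\|_S\le J(\hat h)+J(h)\le2J(h)$. Hence, for every $h$,

$$
\|\widehat\Sigma_{(\hat h)}-\Sigma\|_S\le5(\beta_h+\epsilon_h+\zeta).
$$

Take $h=\min(\lceil n^{1/(2\alpha+1)}\rceil,d)$. Then $x_h\le1+M_1$, so $\epsilon_h^2\le C_{M_1}(h+\log d)/n$, and the result follows. ∎

### 5.2. Principal Component Analysis

Let $\lambda_1>\lambda_2$ be the two largest eigenvalues of $\Sigma$, and suppose that the leading unit eigenvector $\theta_1$ is $s$-sparse. Following Vu and Lei (2012), let $\widehat\theta$ maximize $v^T\widehat\Sigma v$ over $s$-sparse unit vectors. The case $s=d$ is ordinary PCA.

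**Theorem 5.** *With probability at least $1-e^{-t}$,*

$$
|\sin\angle(\widehat\theta,\theta_1)|\le\frac{C\sqrt{\lambda_1}}{\lambda_1-\lambda_2}\sqrt{\frac{s\log(ed/s)+\lambda_1t}n}.
$$

The corresponding bound of Mitra and Zhang has a factor of at least $\lambda_1$ in place of $\sqrt{\lambda_1}$ on the main term, and it requires a sample size condition.

*Proof.* We use the curvature argument of Vu and Lei. Let $\delta=|\sin\angle(\widehat\theta,\theta_1)|$ and $s'=\min(2s,d)$, and assume $\delta>0$. The matrix $\widehat\theta\widehat\theta^T-\theta_1\theta_1^T$ has nonzero eigenvalues $\pm\delta$, with $s'$-sparse eigenvectors. By the definition of $\widehat\theta$,

$$
(\lambda_1-\lambda_2)\delta^2\le\theta_1^T\Sigma\theta_1-\widehat\theta^T\Sigma\widehat\theta\le\operatorname{tr}\big\{(\widehat\Sigma-\Sigma)(\widehat\theta\widehat\theta^T-\theta_1\theta_1^T)\big\}\le2\delta\|\widehat\Sigma-\Sigma\|_{S,s'}.
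$$

Theorem 2 gives $\delta\le C\lambda_1(\sqrt y+y)/(\lambda_1-\lambda_2)$, where $y=\{s\log(ed/s)/\lambda_1+t\}/n$. This proves the claim when $y\le1$. When $y>1$, the claim follows from $\delta\le1$. ∎

## Appendix A: Auxiliary Lemmas

*Proof of Lemma 1.* Theorem 1(i) of Chen, Dafnis and Paouris (2015) contains the following statement. If $(Z_j)_{j\in A}$ is centered Gaussian with unit variances and covariance matrix at most $pI$, then for nonnegative measurable $F_j$,

$$
\mathbb E\prod_{j\in A}F_j(Z_j)\le\prod_{j\in A}\big(\mathbb EF_j(Z_j)^p\big)^{1/p}.
$$

Let $A$ be the support of $u$, and take $p=\Lambda_s$ and $F_j(z)=e^{u_j\operatorname{sgn}z}$. Since $\xi_{12}$ has the law of $\operatorname{sgn}(Z)$ with $Z\sim N(0,\Sigma)$,

$$
\mathbb Ee^{u^T\xi_{12}}\le\prod_{j\in A}\cosh(\Lambda_su_j)^{1/\Lambda_s}\le e^{\Lambda_s\|u\|_2^2/2}.
$$

Expanding this inequality at the origin shows that $\mathbb E(u^T\xi_{12})^2\le\Lambda_s$ for $s$-sparse unit vectors $u$. By the Cauchy–Schwarz inequality, $\|T\|_{S,s}\le\Lambda_s$ and $\|R\|_{S,s}\le3\Lambda_s$. Finally, (2.3) gives

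$$
\widehat R-R=\frac{n-2}{n+1}(\widehat U-R)+\frac3{n+1}(\widehat T-T)+\frac3{n+1}(T-R),
$$

and (3.5) follows. ∎

*Proof of Lemma 2.* Put $N=\lfloor n/m\rfloor$ and $r=s\log(ed/s)/L$. Let $M$ be a sum of $N$ independent copies of $\xi\xi'^T-\mathbb E\xi\xi'^T$. The first three steps prove that

$$
\log\mathbb E\exp(a\|M\|_{S,s})\le8r+64NL^2a^2,\qquad0<a\le1/(8L). \tag{A.1}
$$

*Step 1: sparsification.* Let $e_1,\dots,e_d$ be the coordinate vectors. On the set $\{0,\pm e_1,\dots,\pm e_d\}$, let $\mu$ give mass $1/2$ to $0$ and mass $1/(4d)$ to each other point. For an $s$-sparse unit vector $u$, let $\mu_u$ give mass $|u_j|/\sqrt s$ to $\operatorname{sgn}(u_j)e_j$ and the remaining mass to $0$. This is a probability measure because $\|u\|_1\le\sqrt s$. By Jensen's inequality,

$$
\mathrm{KL}(\mu_u\,\|\,\mu)\le\log\sum_z\frac{\mu_u(z)^2}{\mu(z)}\le\log(2+4d/s)\le2\log(ed/s).
$$

Let $\ell=\lceil s/L\rceil\le2s/L$. For $\omega=(\omega_1,\dots,\omega_{2\ell})$, define

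$$
\theta=\frac{\sqrt s}\ell\sum_{i=1}^\ell\omega_i,\qquad\eta=\frac{\sqrt s}\ell\sum_{i=\ell+1}^{2\ell}\omega_i.
$$

For $s$-sparse unit vectors $u,v$, put $Q=\mu_u^{\otimes\ell}\otimes\mu_v^{\otimes\ell}$, and let $Q_0=\mu^{\otimes2\ell}$. Then

$$
\int\theta\eta^T\,dQ=uv^T,\qquad\mathrm{KL}(Q\,\|\,Q_0)\le4\ell\log(ed/s)\le8r. \tag{A.2}
$$

*Step 2: moments.* Draw $\omega$ from $Q$, independently of $(\xi,\xi')$. Given $\xi$, the variable $\theta^T\xi$ has mean $u^T\xi$ and is a sum of $\ell$ independent terms bounded in absolute value by $\sqrt s/\ell$. Hoeffding's lemma gives, for real $z$,

$$
\int\mathbb Ee^{z\theta^T\xi}\,dQ\le e^{z^2s/(2\ell)}\,\mathbb Ee^{zu^T\xi}\le e^{Lz^2}.
$$

Under the joint law, therefore, $|\theta^T\xi|$ exceeds $y$ with probability at most $2e^{-y^2/(4L)}$. Its moment of order $2p$ is then at most $2(4L)^pp!$. The same holds for $\eta^T\xi'$. By the Cauchy–Schwarz inequality, $B=(\theta^T\xi)(\eta^T\xi')$ satisfies $\int\mathbb E|B|^p\,dQ\le2(4L)^pp!$.

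Let $\Psi(\omega)=\log\mathbb Ee^{a(B-\mathbb EB)}$, with expectations taken at fixed $\omega$. Since $\log y\le y-1$, we have $\Psi\le\mathbb E(e^{aB}-1-aB)$. Hence

$$
\int\Psi\,dQ\le2\sum_{p\ge2}(4La)^p\le64L^2a^2. \tag{A.3}
$$

*Step 3: the variational inequality.* Define $\Xi=\int\exp(a\theta^TM\eta-N\Psi)\,dQ_0$. This variable does not depend on $u$ or $v$, and $\mathbb E\Xi=1$ by independence. Apply the inequality $\int F\,dQ\le\mathrm{KL}(Q\|Q_0)+\log\int e^F\,dQ_0$ to $F=a\theta^TM\eta-N\Psi$. With (A.2) and (A.3), it gives

$$
a\,u^TMv\le8r+64NL^2a^2+\log\Xi
$$

for all $s$-sparse unit vectors $u,v$ simultaneously. Maximizing, exponentiating and taking expectations proves (A.1).

*Step 4: U-statistics.* We use the averaging argument of Hoeffding (1963). For each permutation of the sample, cut the first $Nm$ observations into $N$ blocks of size $m$. These blocks yield a matrix with the law of $M$, and $N(V-\mathbb EV)$ is the average of these matrices over all permutations. By convexity, (A.1) holds with $N(V-\mathbb EV)$ in place of $M$.

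Markov's inequality now gives $\|V-\mathbb EV\|_{S,s}\le x/a+64L^2a$ with probability at least $1-e^{-t}$. Choose $a=\min(1,\sqrt x)/(8L)$. ∎

*Proof of Lemma 3.* The error is zero if $\kappa_{jk}=0$. Otherwise, after changing the sign of one coordinate if necessary, write $\Sigma_{jk}=\cos\vartheta$ with $0<\vartheta\le\pi/2$. Then $\vartheta\le(\pi/2)\sqrt{\kappa_{jk}}$. Represent $X_{ij}$ and $X_{ik}$ as the projections of $G_i\sim N(0,I_2)$ on two unit vectors at angle $\vartheta$. Let $\delta_{ii'}=(e_j-e_k)^T\xi_{ii'}/2\in\{0,\pm1\}$.

Given $G_1=x$, we have $|\delta_{12}|=1$ exactly when the direction of the line from $x$ to $G_2$ lies in a fixed arc of length $\vartheta$. In polar coordinates about $x$, the Jacobian at $y$ is $\|y-x\|_2\le(1+\|x\|_2)(1+\|y\|_2)$. The integral of $(1+\|y\|_2)^2e^{-\|y\|_2^2/2}$ along any line is at most $C$. Therefore

$$
\mathbb E\big[|\delta_{12}|(1+\|G_2\|_2)\,\big|\,G_1\big]\le C\vartheta(1+\|G_1\|_2). \tag{A.4}
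$$

The same holds with $G_1$ and $G_2$ exchanged.

Next, any scalar U-statistic $V$ of order at most 3, with kernel $|h|\le6$, satisfies

$$
\|V-\mathbb EV\|_{L_4}\le\frac C{\sqrt n}\max_l\big\|\mathbb E[h\mid G_l]\big\|_{L_4}+\frac Cn. \tag{A.5}
$$

To see this, use the Hoeffding decomposition. The linear part is an iid average and gives the first term. In the fourth moment of the degenerate part of order $b\in\{2,3\}$, only products in which every index that occurs is repeated contribute. There are at most $Cn^{2b}$ of these, and the normalization is of order $n^{-4b}$. That part thus has $L_4$ norm at most $Cn^{-b/2}$.

For Kendall's tau, $1-\widehat T_{jk}$ has kernel $2|\delta_{12}|$. By (A.4) and (A.5), $\|\widehat T_{jk}-T_{jk}\|_{L_4}\le C(\vartheta/\sqrt n+1/n)$. Hoeffding's (1963) inequality also gives $\|\widehat T_{jk}-T_{jk}\|_{L_8}^2\le C/n$. The claim follows from the Taylor bound

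$$
|\widehat\Sigma^\tau_{jk}-\Sigma_{jk}|\le\frac\pi2\sqrt{\kappa_{jk}}\,|\widehat T_{jk}-T_{jk}|+\frac{\pi^2}8|\widehat T_{jk}-T_{jk}|^2.
$$

For Spearman's rho, $1-\widehat U_{jk}=\frac12(e_j-e_k)^T\widehat U(e_j-e_k)$ has kernel $h=6\delta_{12}\delta_{13}$. By conditional independence and (A.4),

$$
|\mathbb E[h\mid G_1]|\le C\vartheta^2(1+\|G_1\|_2)^2.
$$

Integrating out $G_3$ and then $G_1$ gives

$$
|\mathbb E[h\mid G_2]|\le C\vartheta\,\mathbb E\big[|\delta_{12}|(1+\|G_1\|_2)\,\big|\,G_2\big]\le C\vartheta^2(1+\|G_2\|_2),
$$

and likewise for $G_3$. So (A.5) yields $\|\widehat U_{jk}-R_{jk}\|_{L_4}\le C(\kappa_{jk}/\sqrt n+1/n)$. The claim follows because $|\widehat R_{jk}-\widehat U_{jk}|\le12/n$ by (2.3) and the sine is Lipschitz. ∎

*Proof of Lemma 4.* The argument is of Cramér–Rao type, with a separate score for each row. Let $H=\widehat\Sigma^\tau$ or $H=\widehat R$. By Proposition 1, it suffices to find a unit vector $u$ with

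$$
\sum_j\operatorname{Var}\{(Hu)_j\}\ge c\,\nu^2\Lambda d/n. \tag{A.6}
$$

Indeed, the left-hand side is at most $\mathbb E\|H-M\|_S^2$ for every fixed matrix $M$.

Write $\mathbb EH_{jk}=\phi(\Sigma_{jk})$. The function $\phi$ is smooth on $(-1,1)$, being the mean of a bounded statistic in the bivariate normal family.

*Step 1: $\phi'\ge c$ on $(-1,1)$.* For $H=\widehat R$, (2.3) gives

$$
\phi(\rho)=\frac{n-2}{n+1}\cdot\frac6\pi\arcsin\frac\rho2+\frac3{n+1}\cdot\frac2\pi\arcsin\rho,
$$

so $\phi'\ge2/\pi$.

For $H=\widehat\Sigma^\tau$, take independent standard normal variables $x_i,w_i$. The sample $(x_i,\ x_i\sin\alpha+w_i\cos\alpha)$, with $|\alpha|<\pi/2$, has correlation $\sin\alpha$. A pair $\{i,i'\}$ is concordant exactly when $\alpha$ exceeds the threshold $\arctan\{-(w_i-w_{i'})/(x_i-x_{i'})\}$. Each threshold is uniform on $(-\pi/2,\pi/2)$, and the thresholds of disjoint pairs are independent.

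The proportion $p(\alpha)$ of concordant pairs is thus nondecreasing, and the estimator equals $-\cos\{\pi p(\alpha)\}$. Since $\sin\pi y\ge2y(1-y)$ on $[0,1]$, for $\alpha<\alpha'$ we get

$$
\phi(\sin\alpha')-\phi(\sin\alpha)\ge2\pi\,\mathbb E\big[p(\alpha)\{p(\alpha')-p(\alpha)\}\{1-p(\alpha')\}\big].
$$

Expand the product as an average over triples of pairs. If $n\ge6$, the three pairs are disjoint in a fraction $\binom{n-2}2\binom{n-4}2/\binom n2^2\ge2/75$ of the triples. Keeping only those terms and letting $\alpha'\downarrow\alpha$ gives

$$
\phi'(\sin\alpha)\cos\alpha\ge\frac4{75}\Big(\frac14-\frac{\alpha^2}{\pi^2}\Big)\ge\frac2{75\pi}\cos\alpha,
$$

where we used $\cos\alpha\le\pi/2-|\alpha|$.

If $n\le5$, there are at most ten pairs, so each threshold crossed raises the estimator by at least $1-\cos(\pi/10)$. Then $\phi(\sin\alpha')-\phi(\sin\alpha)\ge c(\alpha'-\alpha)$, and again $\phi'\ge c$.

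*Step 2: a covariance identity.* Let $u$ be a unit vector with $\Sigma u=\Lambda u$. Write $X_i=\Sigma^{1/2}G_i$ with $G_i\sim N(0,I_d)$, and let $a_j=\Sigma^{1/2}e_j$. The covariance of $X_{ij}$ and $u^TG_i$ is $b_j=\sqrt\Lambda\,u_j\in[-1,1]$. Fix $j$ and define

$$
Z_j=\sum_iX_{ij}\,u^TG_i,\qquad\operatorname{Var}(Z_j)=n(1+b_j^2)\le2n.
$$

For small $\epsilon$, tilt the law of the sample by a density proportional to $e^{\epsilon Z_j}$. The $G_i$ remain iid centered Gaussian, now with inverse covariance $I-\epsilon(a_ju^T+ua_j^T)$. The covariance of $X_i$ becomes

$$
\Sigma+\epsilon\big(\Sigma e_jb^T+be_j^T\Sigma\big)+O(\epsilon^2).
$$

Its $(j,k)$, $(j,j)$ and $(k,k)$ entries have derivatives $b_k+\Sigma_{jk}b_j$, $2b_j$ and $2\Sigma_{jk}b_k$ at zero. The correlation of coordinates $j$ and $k$ therefore has derivative

$$
b_k+\Sigma_{jk}b_j-\Sigma_{jk}(b_j+\Sigma_{jk}b_k)=\kappa_{jk}b_k.
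$$

Ranks are invariant under scaling, so the tilted mean of $H_{jk}$ is $\phi$ evaluated at this correlation. Differentiating at $\epsilon=0$ gives, when $\kappa_{jk}>0$,

$$
\operatorname{Cov}(H_{jk},Z_j)=\phi'(\Sigma_{jk})\,\kappa_{jk}\sqrt\Lambda\,u_k.
$$

When $\kappa_{jk}=0$, the entry $H_{jk}$ is constant and the covariance is zero.

Put $\bar\kappa_j=\sum_k\kappa_{jk}u_k^2$. Multiply the identity by $u_k$ and sum over $k$. Every term is nonnegative, so Step 1 gives $\operatorname{Cov}\{(Hu)_j,Z_j\}\ge c\sqrt\Lambda\,\bar\kappa_j$. By the Cauchy–Schwarz inequality,

$$
\operatorname{Var}\{(Hu)_j\}\ge c\Lambda\bar\kappa_j^2/n. \tag{A.7}
$$

*Step 3: summing over rows.* Since $\kappa_{jk}=\frac12\|a_ja_j^T-a_ka_k^T\|_F^2$, we have $\kappa_{jl}\le2(\kappa_{jk}+\kappa_{lk})$ for every $k$. Averaging with weights $u_k^2$ gives $\kappa_{jl}\le2(\bar\kappa_j+\bar\kappa_l)$. Hence

$$
\nu^2d^2=\sum_{j,l}\kappa_{jl}^2\le16d\sum_j\bar\kappa_j^2.
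$$

Summing (A.7) over $j$ now proves (A.6). ∎

*Proof of Lemma 5.* By (2.3), $\widehat R$ has rank at most $n$. Its trace is $d$, so $\|\widehat R\|_F^2\ge d^2/n$. Applying the Cauchy–Schwarz inequality to the inner sums in (2.3) gives $0\preceq\widehat R\preceq3\widehat T$. Therefore $\|\widehat T\|_F^2\ge d^2/(9n)$.

Write $\widehat\Sigma=f(H)$, where $H$ is $\widehat T$ or $\widehat R$ and $f$ is the corresponding sine transform. In both cases $f$ is odd and concave on $[0,1]$, with $f(1)=1$. Thus $yf(y)\ge y^2$ on $[-1,1]$. Since $H$ is nonnegative-definite with trace $d$,

$$
d\,\|\widehat\Sigma\|_S\ge\operatorname{tr}(\widehat\Sigma H)\ge\|H\|_F^2\ge d^2/(9n).\qquad∎
$$

## References

Barber, R. F. and Kolar, M. (2018). ROCKET: Robust confidence intervals via Kendall's tau for transelliptical graphical models. *Ann. Statist.* **46** 3422–3450.

Cai, T. T. and Yuan, M. (2012). Adaptive covariance matrix estimation through block thresholding. *Ann. Statist.* **40** 2014–2042.

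Cai, T. T., Zhang, C.-H. and Zhou, H. H. (2010). Optimal rates of convergence for covariance matrix estimation. *Ann. Statist.* **38** 2118–2144.

Catoni, O. and Giulini, I. (2017). Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression. arXiv:1712.02747.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* **280** 643–689.

Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: Oracle inequalities and adaptive minimax optimality. *Ann. Statist.* **39** 1608–1632.

Han, F. and Liu, H. (2017). Statistical analysis of latent generalized correlation matrix estimation in transelliptical distribution. *Bernoulli* **23** 23–57.

Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* **19** 293–325.

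Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* **23** 110–133.

Kruskal, W. H. (1958). Ordinal measures of association. *J. Amer. Statist. Assoc.* **53** 814–861.

Langford, J., Seeger, M. and Megiddo, N. (2001). An improved predictive accuracy bound for averaging classifiers. In *Proceedings of the 18th International Conference on Machine Learning*.

Mitra, R. and Zhang, C.-H. (2014). Multivariate analysis of nonparametric estimates of large correlation matrices. arXiv:1403.6195.

Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, École Polytechnique.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.

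Vu, V. Q. and Lei, J. (2012). Minimax rates of estimation for sparse PCA in high dimensions. In *Proceedings of the 15th International Conference on Artificial Intelligence and Statistics*.

Wegkamp, M. and Zhao, Y. (2016). Adaptive estimation of the copula correlation matrix for semiparametric elliptical copulas. *Bernoulli* **22** 1184–1226.

Zhivotovskiy, N. (2024). Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle. *Electron. J. Probab.* **29**.

Zou, G. and Vershynin, R. (2026). On the subgaussianity of quantized linear maps: An AI-assisted note. arXiv:2605.27563.
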